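\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\br}{\boldsymbol{r}}

\begin{document}
\title{Short proofs for the higher cohomologies of commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two principal theorems of Calvo-Cervera and Cegarra on higher cohomologies of commutative monoids are given short, self-contained proofs. They are the classification of symmetric monoidal abelian groupoids and the multiplicative contraction of the bar construction of a finite cyclic monoid. One of the cohomology computations based on the contraction is corrected.
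\end{abstract}

\maketitle

\section{Introduction and summary}

In \cite{EM1}, Eilenberg and Mac Lane obtain the cohomology of the space $K(G,r)$, for $G$ an abelian group, from the $r$-fold bar construction on the ring $\Z G$. Calvo-Cervera and Cegarra \cite{CC} carry this construction over to any commutative monoid $M$, and so define groups $H^n(M,r;\A)$ with coefficients in an $\HH M$-module $\A$. Once the theory is set up, their paper has two principal theorems.
\begin{itemize}
\item Symmetric monoidal abelian groupoids are classified by a commutative monoid $M$, an $\HH M$-module $\A$, and a class in $H^5(M,3;\A)$ \cite[Theorem 6.2]{CC}.
\item For $C$ a finite cyclic monoid, two explicit morphisms of DGA-algebras contract the bar construction $\B(\ZZ C)$ onto an algebra $\R$ with one generator in each degree \cite[Theorem 7.4]{CC}.
\end{itemize}
We prove both at full strength. From \cite{CC} we take only the definitions, which are recalled in Section \ref{prel}.

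Section \ref{class} treats the classification. This theorem extends those of Sinh \cite{sinh} and of Joyal and Street \cite{JS} for categorical groups; see \cite{CCH,CaC,elg} for related classifications. Its proof in \cite{CC} calls on five outside results: the coherence theorem, Brandt's theorem, transport of structure, the derived identities for unit constraints, and a normalization theorem for monoidal functors. We use none of them. Instead of modifying the given groupoid $\M$, we equip its objects with frames, and obtain two \emph{strict} functors
$$
\M\longleftarrow \F\longrightarrow \A\rtimes_{g,\mu}M
$$
which are equivalences for a trivial reason. The choice of representatives goes back to Sinh, and the use of such a span to Makkai \cite{makkai}. Our treatment of the unit is an additive form of Kelly's argument \cite{kelly}. The translation of functors into cochains is the same as in \cite{CC}. The gain in this section is thus that the whole proof is short and needs no prerequisites.

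In Section \ref{cyc} we treat the contraction, and there the saving is much larger. The proof in \cite{CC}, modelled on \cite[\S\S 14, 15]{EM2}, verifies each property of the maps $f$, $g$ and of the homotopy $\Phi$ by manipulating sums case by case. We introduce three operators $L$, $\theta$, $h$, each of which affects only the beginning of a word, and check that
$$
\partial h+h\partial=L\theta-1
$$
in degrees at least $2$. The homotopy is then the telescoping sum $\Phi=\sum L^kh\theta^k$, and $f$ is a chain map automatically. Moreover, $\theta$ is a derivation of the shuffle product and $f$ is the associated Taylor expansion, so $f$ is multiplicative by the Leibniz rule. The argument works for any monic polynomial with a chosen root.

The closest earlier work concerns Hochschild homology. If products and the grading by $C$ are ignored, the contraction is a case of the known comparison between the bar resolution and the periodic resolution of an algebra with one generator. See \cite{bach}, \cite[Theorem 2.3]{FGG} and \cite[Proposition 1.3]{CGG}, and also \cite{CC2} for cyclic monoids. Euclidean division and divided differences are used there, and our identity \eqref{leib} occurs in the proof in \cite{FGG}. That route builds a bimodule resolution, contracts it, defines comparison maps and a homotopy recursively, and finds closed formulas for the maps by induction. The shuffle product would then still have to be dealt with. Here no resolution is needed. The cancellation of shuffles in pairs is taken from \cite{EM2,CC}, and telescoping homotopies are a familiar device; see \cite{BM}, for instance.

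We finish by computing $H^n(C,r;\A)$ for $r\le n\le r+2$. For $n=r+2$ and $r\ge3$ the answer differs from the one stated in \cite{CC}; Remark \ref{corr} explains why.

\section{The bar construction and the groups $H^n(M,r;\A)$}\label{prel}

Let $M$ be a commutative monoid with unit $e$. An \emph{$\HH M$-module} $\A$ is a family of abelian groups $\A(x)$, $x\in M$, with homomorphisms $y_*:\A(x)\to\A(xy)$ such that $y_*z_*=(yz)_*$ and $e_*=1$. Equivalently, $\bigoplus_x\A(x)$ is an $M$-graded module over $K=\Z M$, and the tensor product of $\HH M$-modules is the tensor product over $K$ (compare \cite[\S 3]{CC} and \cite{AKM}). We refer to the $M$-grading as \emph{weight}. A morphism from the free module on one generator of weight $x$ to $\A$ is just an element of $\A(x)$.

Let $D$ be a commutative DGA-algebra over a commutative ring $K$, with augmentation $\epsilon$. Its bar construction $\B(D)$ is the commutative DGA-algebra spanned by the multilinear words $[a_1|\cdots|a_p]$ with letters in $D/K$ \cite[Chapter X, \S 12]{maclane}. With $e_i=i+\deg a_1+\cdots+\deg a_i$, such a word has degree $e_p$ and boundary
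\begin{equation}\label{bar}
\begin{split}
&\epsilon(a_1)[a_2|\cdots|a_p]+\sum_{i=1}^{p-1}(-1)^{e_i}[\cdots|a_ia_{i+1}|\cdots]
+(-1)^{e_p}\epsilon(a_p)[a_1|\cdots|a_{p-1}]\\
&\qquad-\sum_{i=1}^p(-1)^{e_{i-1}}[\cdots|\partial a_i|\cdots].
\end{split}
\end{equation}
The product $\circ$ is the sum over shuffles, where interchanging letters $a$ and $b$ costs the sign $(-1)^{(\deg a+1)(\deg b+1)}$.

Take $K=\Z M$, and let $\ZZ M$ be the monoid algebra of $M$ over $K$, placed in degree $0$. Its basis element $x$ has weight $x$ and augmentation $x\in K$. By definition,
$$
H^n(M,r;\A)=H^n\mathrm{Hom}_{\HH M}(\B^r(\ZZ M),\A).
$$

We spell out the case $n=5$, $r=3$. Write $|$, $\|$, $|\!|\!|$ for the bars of the three iterations, and omit the brackets of one-letter words. The generators of $\B^3(\ZZ M)$ are $[x|y]$ in degree $4$; $[x|y|z]$ and $[x\|y]$ in degree $5$; and $[x|y|z|u]$, $[x\|y|z]$, $[x|y\|z]$, $[x|\!|\!|y]$ in degree $6$. So a $4$-cochain is a function $f(x,y)\in\A(xy)$, and a $5$-cochain is a pair of functions $g(x,y,z)\in\A(xyz)$, $\mu(x,y)\in\A(xy)$. All of them are \emph{normalized}: they vanish when an argument is $e$. By \eqref{bar},
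\begin{equation}\label{cob}
\partial f=\big(x_*f(y,z)-f(xy,z)+f(x,yz)-z_*f(x,y),\ f(y,x)-f(x,y)\big),
\end{equation}
and $(g,\mu)$ belongs to the group $Z^5(M,3;\A)$ of cocycles exactly when
\begin{align}
g(x,y,zu)+g(xy,z,u)&=x_*g(y,z,u)+g(x,yz,u)+u_*g(x,y,z),\label{z1}\\
y_*\mu(x,z)+g(y,x,z)+z_*\mu(x,y)&=g(y,z,x)+\mu(x,yz)+g(x,y,z),\label{z2}\\
\mu(y,x)+\mu(x,y)&=0.\label{z3}
\end{align}
These equations come from $[x|y|z|u]$, $[x\|y|z]$ and $[x|\!|\!|y]$. The one coming from $[x|y\|z]$ is \eqref{z2} at $(z,x,y)$, rewritten by means of \eqref{z3}.

\section{The classification of symmetric monoidal abelian groupoids}\label{class}

A small groupoid is \emph{abelian} if its automorphism groups are. A symmetric monoidal structure on it consists of a tensor functor, a unit object $\I$, and natural isomorphisms $\ba,\bc,\bl,\br$ such that
\begin{align}
\ba_{X,Y,Z\otimes T}\,\ba_{X\otimes Y,Z,T}&=(1\otimes\ba_{Y,Z,T})\,\ba_{X,Y\otimes Z,T}\,(\ba_{X,Y,Z}\otimes1),\label{m1}\\
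(1\otimes\bc_{X,Z})\,\ba_{Y,X,Z}\,(\bc_{X,Y}\otimes1)&=\ba_{Y,Z,X}\,\bc_{X,Y\otimes Z}\,\ba_{X,Y,Z},\label{m2}\\
\bc_{Y,X}\,\bc_{X,Y}&=1,\label{m3}\\
(1\otimes\bl_Y)\,\ba_{X,\I,Y}&=\br_X\otimes1.\label{m4}
\end{align}
A symmetric monoidal functor $F$ comes with natural isomorphisms $\varphi_{X,Y}:FX\otimes FY\to F(X\otimes Y)$ and an isomorphism $\varphi_0:\I'\to F\I$, subject to
\begin{gather}
\varphi\,(1\otimes\varphi)\,\ba'=F(\ba)\,\varphi\,(\varphi\otimes1),\qquad \varphi\,\bc'=F(\bc)\,\varphi,\label{f1}\\
F(\bl)\,\varphi\,(\varphi_0\otimes1)=\bl',\qquad F(\br)\,\varphi\,(1\otimes\varphi_0)=\br'.\label{f2}
\end{gather}
It is \emph{strict} if $\varphi$ and $\varphi_0$ are identities. It is a \emph{symmetric monoidal equivalence} if it has a symmetric monoidal inverse up to monoidal natural isomorphisms.

For $(g,\mu)\in Z^5(M,3;\A)$, the \emph{crossed product} $\A\rtimes_{g,\mu}M$ has object set $M$, automorphism groups $\A(x)$, and no other arrows. Its tensor product is $x\otimes y=xy$ on objects, and $\alpha\otimes\beta=y_*\alpha+x_*\beta$ for $\alpha\in\A(x)$, $\beta\in\A(y)$. Its constraints are $\ba=g$, $\bc=\mu$, $\bl=\br=0$. The axioms \eqref{m1}--\eqref{m4} are then \eqref{z1}--\eqref{z3} and $g(x,e,y)=0$.

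\begin{lemma}\label{strict}
A strict symmetric monoidal functor $U$ which is full, faithful and surjective on objects is a symmetric monoidal equivalence.
\end{lemma}
\begin{proof}
Choose objects $VX$ with $UVX=X$, and define $V$ on arrows by unique lifting. Lifting identities gives arrows $VX\otimes VY\to V(X\otimes Y)$, $\I\to V\I'$ and $VUZ\to Z$. Each naturality or coherence condition on them becomes a tautology after applying $U$, and so holds by faithfulness. Hence $V$ is symmetric monoidal, $UV=1$, and $VU\cong1$ monoidally.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{CC}}]\label{thA}
$(i)$ Every symmetric monoidal abelian groupoid $\M$ is symmetric monoidally equivalent to a crossed product $\A\rtimes_{g,\mu}M$.

$(ii)$ Crossed products $\A\rtimes_{g,\mu}M$ and $\A'\rtimes_{g',\mu'}M'$ are symmetric monoidally equivalent if and only if there are isomorphisms $i:M\cong M'$ of monoids and $\psi:\A\cong i^*\A'$ of $\HH M$-modules with
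$$
[g,\mu]=\psi_*^{-1}i^*[g',\mu']\quad\text{in }H^5(M,3;\A).
$$
\end{theorem}
\begin{proof}
$(i)$ \emph{Part 1: the coefficients.} Let $M$ be the commutative monoid of isomorphism classes of objects, and write $x,y,z$ for the classes of $X,Y,Z$. Choose an object $O_x$ in each class, with $O_e=\I$, and put $\A(x)=\mathrm{Aut}(O_x)$. As this group is abelian, all arrows $X\to O_x$ induce the same identification $\mathrm{Aut}(X)=\A(x)$. Therefore $y_*\alpha=\alpha\otimes1_Y$ is a well-defined homomorphism $\A(x)\to\A(xy)$. The naturality of $\ba$, $\br$ and $\bc$ gives $z_*y_*=(yz)_*$, $e_*=1$ and $1_X\otimes\beta=x_*\beta$, respectively. So $\A$ is an $\HH M$-module, and $\alpha\otimes\beta=y_*\alpha+x_*\beta$.

\emph{Part 2: frames.} Choose arrows $j_{x,y}:O_x\otimes O_y\to O_{xy}$, taking $j_{e,y}=\bl$ for all $y$ and $j_{x,e}=\br$ for $x\ne e$. Let $\F$ have as objects the pairs $(X,p)$, where the \emph{frame} $p$ is an arrow $X\to O_x$, and as arrows $(X,p)\to(X',p')$ all arrows $X\to X'$. Put
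$$
(X,p)\otimes(Y,q)=\big(X\otimes Y,\ j_{x,y}(p\otimes q)\big).
$$
Take $(\I,1)$ as unit, and take the tensor product of arrows and the constraints from $\M$. Then $\F$ is symmetric monoidal, and the forgetful functor $\F\to\M$ satisfies the hypotheses of Lemma \ref{strict}.

Define the \emph{value} of $u:(X,p)\to(X',p')$ to be $|u|=p'up^{-1}\in\A(x)$. Then
\begin{equation}\label{val}
|u'u|=|u'|+|u|,\qquad |u\otimes v|=j_{x,y}(|u|\otimes|v|)j_{x,y}^{-1}=y_*|u|+x_*|v|.
\end{equation}
The arrow $p:(X,p)\to(O_x,1)$ has value $0$. By naturality along these arrows, the values of $\ba,\bc,\bl,\br$ depend only on the classes of the objects involved. Call them $g(x,y,z)$, $\mu(x,y)$, $\lambda(x)$, $\rho(x)$. Taking values in \eqref{m1}--\eqref{m4}, we get \eqref{z1}--\eqref{z3} and
\begin{equation}\label{tri}
x_*\lambda(y)+g(x,e,y)=y_*\rho(x).
\end{equation}

\emph{Part 3: the unit.} By the choice of $j$, we have $\lambda=0$, and $\rho(x)=0$ for $x\neq e$. Equation \eqref{z1} at $(e,e,e,e)$ gives $g(e,e,e)=0$. So \eqref{tri} gives first $\rho(e)=0$ and then $g(x,e,y)=0$. Now \eqref{z1} at $(e,e,x,y)$ and at $(x,y,e,e)$ gives $g(e,x,y)=0=g(x,y,e)$. Finally, \eqref{z2} at $(x,e,e)$ and \eqref{z3} give $\mu(x,e)=0=\mu(e,x)$.

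Thus $(g,\mu)\in Z^5(M,3;\A)$. By \eqref{val}, the rule $(X,p)\mapsto x$, $u\mapsto|u|$ is a strict symmetric monoidal functor $\F\to\A\rtimes_{g,\mu}M$. It is full, faithful and surjective on objects. Two applications of Lemma \ref{strict} give $\M\simeq\F\simeq\A\rtimes_{g,\mu}M$.

\smallskip
$(ii)$ In a crossed product, isomorphic objects are equal. An equivalence of the underlying groupoids is therefore a bijection $i:M\to M'$ together with isomorphisms $\psi_x:\A(x)\to\A'(ix)$. Arrows $\varphi_{x,y}$ and $\varphi_0$ exist exactly when $i$ is a homomorphism. In that case $f(x,y)=\varphi_{x,y}$ is a function with values in $i^*\A'$, and it is natural exactly when $\psi$ is a morphism of $\HH M$-modules. Conditions \eqref{f1} and \eqref{f2} become
\begin{equation}\label{dict}
\psi_*(g,\mu)=i^*(g',\mu')+\partial f,\qquad f(e,x)=f(x,e)=-x_*\varphi_0,
\end{equation}
with $\partial f$ given by \eqref{cob}. The function $k(x,y)=(xy)_*\varphi_0$ has $\partial k=0$, and $f+k$ is normalized. So a symmetric monoidal equivalence yields the stated equality of classes.

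Conversely, that equality provides a normalized $f$ satisfying \eqref{dict} with $\varphi_0=0$. Then $(i,\psi,f)$ is a symmetric monoidal functor, and $(i^{-1},\psi^{-1},-\psi^{-1}f)$ is its inverse.
\end{proof}

\section{The bar construction of a cyclic monoid}\label{cyc}

\subsection{Algebras with one generator}
Let $K$ be any commutative ring, $P\in K[X]$ a monic polynomial of degree $N\ge2$, and $t\in K$ a root of $P$. Put $d=P'(t)$. Augment $A=K[X]/(P)$ by $\epsilon(X)=t$, and write $B=\B(A)$. We represent the elements of $A$ by polynomials of degree less than $N$.

Let $\R$ be the tensor product of an exterior algebra on $w_0$ and a divided power algebra on $v_1$, with $\partial v_1=dw_0$. It has a basis of elements $v_k$ of degree $2k$ and $w_k$ of degree $2k+1$, for $k\geq0$, and
\begin{gather*}
\partial v_{k+1}=dw_k,\qquad\partial w_k=0,\\
v_k\circ v_l=\tbinom{k+l}{k}v_{k+l},\qquad v_k\circ w_l=w_l\circ v_k=\tbinom{k+l}{k}w_{k+l},\qquad w_k\circ w_l=0.
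\end{gather*}

For a polynomial $a$, let $\Delta a=(a-a(t))/(X-t)$. Put $Y=X-t$ and $Q=\Delta P$. Then $YQ=P$, $\epsilon(Y)=0$, $\epsilon(Q)=d$ and $\epsilon(\Delta a)=a'(t)$. For $a,b\in A$, divide the polynomial product $ab$ by $P$, say $ab=sP+r$, and define the \emph{carry} $\kappa(a,b)=s(t)$. It is bilinear and symmetric, and it vanishes if $a$ or $b$ is constant. Apply the rule $\Delta(uv)=(\Delta u)v+u(t)\Delta v$ to both sides of $ab=sP+r$. This gives, in $A$,
\begin{equation}\label{leib}
(\Delta a)b+\epsilon(a)\Delta b=\Delta(ab)+\kappa(a,b)Q,
\end{equation}
where $ab$ now means the product in $A$, represented by $r$.

Define $K$-linear operators on $B$ by
$$
L[\sigma]=[Y|Q|\sigma],\qquad \theta[a|b|\sigma]=\kappa(a,b)[\sigma],\qquad h[a|\sigma]=[Y|\Delta a|\sigma].
$$
Here $\sigma$ is a word, possibly empty, and $\theta$ and $h$ are zero on words too short for these formulas. Since $\kappa(Y,Q)=1$, $\kappa(Y,\Delta a)=0$ and $\Delta Y=1$, we have
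\begin{equation}\label{rel}
\theta L=1,\qquad\theta h=0,\qquad hL=0,\qquad hh=0.
\end{equation}
Let $f_0:B\to\R$ be given by $f_0[\ ]=v_0$, $f_0[a]=a'(t)w_0$, and zero on longer words. The maps of the contraction are
\begin{equation}\label{maps}
f=\sum_{k\ge0}v_k\circ f_0\theta^k,\qquad gv_k=L^k[\ ],\quad gw_k=L^k[Y],\qquad\Phi=\sum_{k\ge0}L^kh\theta^k.
\end{equation}
The sums are finite on each $B_n$, and in $f$ only the term $k=\lfloor n/2\rfloor$ survives.

\begin{lemma}\label{key}
$(a)$ $\partial h+h\partial=L\theta-1+gf_0$.

$(b)$ $\partial L=L\partial$ in positive degrees, and $\partial L[\ ]=d[Y]$.

$(c)$ $\partial\theta=\theta\partial$.
\end{lemma}
\begin{proof}
We have $\partial=0$ on $B_1$ and $\partial[Y|u]=-[Yu]+\epsilon(u)[Y]$. Taking $u=\Delta a$ gives $(a)$ in degree $1$, and taking $u=Q$ gives $\partial L[\ ]=d[Y]$. In degree $0$, $(a)$ is trivial.

For a word $[b|\sigma]$, put $\eta=\epsilon(b)[\sigma]-\partial[b|\sigma]$. By \eqref{bar},
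\begin{align*}
\partial[a|b|\sigma]&=[\epsilon(a)b-ab\,|\sigma]+[a|\eta],\\
\partial[Y|u|b|\sigma]&=-[Yu|b|\sigma]+[Y|ub|\sigma]-[Y|u|\eta].
\end{align*}
Apply $h$ to the first line and add the second with $u=\Delta a$, so that $Yu=a-\epsilon(a)$. The terms in $\eta$ cancel, leaving
$$
(\partial h+h\partial)[a|b|\sigma]=-[a|b|\sigma]+[Y|\,(\Delta a)b+\epsilon(a)\Delta b-\Delta(ab)\,|\sigma].
$$
By \eqref{leib}, this is $(a)$. Next take $u=Q$. In $A$ we have $YQ=0$, and hence $Qb=\epsilon(b)Q$. So the second line reads $\partial L[b|\sigma]=\epsilon(b)L[\sigma]-L\eta=L\partial[b|\sigma]$, which is $(b)$.

In degrees at most $2$, both sides of $(c)$ vanish. In higher degrees, $(a)$ and $(b)$ give $L\partial\theta=\partial L\theta=\partial+\partial h\partial=L\theta\partial$, and $L$ is injective.
\end{proof}

\begin{theorem}\label{thB}
The maps $f:B\to\R$ and $g:\R\to B$ are morphisms of DGA-algebras, and they form a contraction with homotopy $\Phi$. That is,
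$$
fg=1,\qquad\partial\Phi+\Phi\partial=gf-1,\qquad \Phi g=0,\qquad f\Phi=0,\qquad\Phi\Phi=0.
$$
\end{theorem}
\begin{proof}
\emph{Part 1: the contraction.} By Lemma \ref{key}$(b)$, $g$ is a chain map. From $\theta L=1$ we get $fg=1$. Since $h$ takes values in positive degrees, Lemma \ref{key} gives
$$
\partial\Phi+\Phi\partial=\sum_kL^k(\partial h+h\partial)\theta^k=\sum_k\big(L^{k+1}\theta^{k+1}-L^k\theta^k\big)+\sum_kL^kgf_0\theta^k=-1+gf.
$$
In particular $gf$ is a chain map. As $g$ is an injective chain map, $f$ is a chain map too.

From $\Phi=h+L\Phi\theta$ and \eqref{rel} we get $\Phi L=L\Phi$ and $\Phi h=0$, whence $\Phi\Phi=0$. Also $\Phi[\ ]=\Phi[Y]=0$, whence $\Phi g=0$. The values of $L^kh$ have degree at least $2k+2$ and are killed by $\theta^{k+1}$, whence $f\Phi=0$.

\emph{Part 2: $f$ preserves products.} Sort the shuffles of two words $\alpha$ and $\beta$ by their first two letters, and apply $\theta$. If both letters come from $\alpha$, the shuffles contribute $\theta\alpha\circ\beta$. If both come from $\beta$, they contribute $\alpha\circ\theta\beta$, since moving two letters past $\alpha$ costs no sign. The remaining shuffles are paired off by exchanging the first two letters, and they cancel because $\kappa$ is symmetric. So $\theta$ is a derivation. The map $f_0$ is multiplicative because $w_0\circ w_0=0$. By the Leibniz rule,
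$$
f(\alpha\circ\beta)=\sum_{k,l}\tbinom{k+l}{k}v_{k+l}\circ f_0\theta^k\alpha\circ f_0\theta^l\beta=f\alpha\circ f\beta.
$$

\emph{Part 3: $g$ preserves products.} The words $V_k=gv_k$ and $W_k=gw_k$ alternate in $Y$ and $Q$, so $W_k=[V_k|Y]$ and $V_{k+1}=[W_k|Q]$. The word $V_0$ is the unit. For the other products, sort the shuffles by their last letter and use induction on the total degree:
\begin{align*}
W_k\circ W_l&=[W_k\circ V_l|Y]-[V_k\circ W_l|Y]=0,\\
W_k\circ V_l&=[W_k\circ W_{l-1}|Q]+[V_k\circ V_l|Y]=\tbinom{k+l}{k}W_{k+l},\\
V_k\circ V_l&=[V_k\circ W_{l-1}|Q]+[W_{k-1}\circ V_l|Q]=\Big(\tbinom{k+l-1}{k}+\tbinom{k+l-1}{k-1}\Big)V_{k+l}.
\end{align*}
These are the products of $\R$. Finally, $f$ and $g$ are the identity of $K$ in degree $0$, so they preserve units and augmentations.
\end{proof}

\subsection{Finite cyclic monoids}
Let $C=\{0,1,\dots,m+q-1\}$ be the cyclic monoid of index $m\ge0$ and period $q\ge1$, with $m+q\ge2$. Write $\oplus$ for its addition and $\wp:\mathbb N\to C$ for the projection. Take
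$$
P=X^{m+q}-X^m,\qquad K=\Z C=\Z[t]/(P(t)).
$$
Then $A=\ZZ C$, the element $t^x$ acts as $x_*$, and the cell $[x_1|\cdots|x_n]$ is the word $[X^{x_1}|\cdots|X^{x_n}]$. Moreover $d=(m+q)t^{m+q-1}-mt^{m-1}$, the last term being absent if $m=0$. With $v_k$ of weight $\wp(km)$ and $w_k$ of weight $\wp(km+1)$, the algebra $\R$ is the one defined in \cite[\S 7.1]{CC}.

The maps of \cite[Propositions 7.2, 7.3]{CC} are as follows. Write $x+y=(x\oplus y)+sq$, and let $\bullet$ be the product of $\R$ with the binomial coefficients left out. Then
\begin{equation}\label{old}
\begin{gathered}
f[\ ]=v_0,\qquad f[x]=x\,t^{x-1}w_0,\qquad f[x|y]=\sum_{0\le i<s}t^{(x\oplus y)-m+iq}\,v_1,\\
f[x|y|\sigma]=f[x|y]\bullet f[\sigma],\qquad gv_0=[\ ],\qquad gw_k=[gv_k|1],\\
gv_{k+1}=\sum_{0\le j<m+q}t^{m+q-1-j}[gw_k|j]-\sum_{0\le j<m}t^{m-1-j}[gw_k|j].
\end{gathered}
\end{equation}

\begin{corollary}[{\cite[Theorem 7.4]{CC}}]\label{corB}
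The formulas \eqref{old} define morphisms $f:\B(\ZZ C)\to\R$ and $g:\R\to\B(\ZZ C)$ of DGA-algebras over $\HH C$, which form a contraction.
\end{corollary}
\begin{proof}
The letters $Y$ and $X$ agree in $A/K$, and
$$
\Delta X^x=\sum_{0\le j<x}t^{x-1-j}X^j,\qquad X^{x+y}=X^{x\oplus y}+P\sum_{0\le i<s}X^{(x\oplus y)-m+iq}.
$$
Hence the maps $f$ and $g$ of \eqref{maps} are those of \eqref{old}. The same formulas show that $h$ and $f_0$ preserve weights, and that $[Y|Q]$ has weight $m$, as $v_1$ does. They also show that each monomial $t^j$ in $\kappa(X^x,X^y)$ has $\wp(j+m)=x\oplus y$. So $f$, $g$ and $\Phi$ preserve weights, and Theorem \ref{thB} applies.
\end{proof}

\begin{corollary}\label{coh}
For every $\HH C$-module $\A$ and every $r\ge2$, there is a natural exact sequence
$$
0\to H^r(C,r;\A)\to\A(1)\overset{d}\longrightarrow\A(m)\to H^{r+1}(C,r;\A)\to0,
$$
and there are natural isomorphisms
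$$
H^{r+2}(C,r;\A)\cong
\begin{cases}
\{b\in\A(\wp(2))\mid d^2b=0,\ 2db=0\}&\text{if }r=2,\\
\{b\in\A(\wp(2))\mid d^2b=0,\ 2b=0\}&\text{if }r\ge3.
\end{cases}
$$
\end{corollary}
\begin{proof}
Filter $\B(g)$ by word length. On the quotients it is a suspended tensor power of the homotopy equivalence $\R/K\to B/K$. So it is a quasi-isomorphism of nonnegative complexes of free $\HH C$-modules, and hence a homotopy equivalence. Iterating, we may compute with $\B^{r-1}(\R)$.

This complex vanishes in degrees $0<n<r$. With suspensions omitted, its generators are $w_0$ in degree $r$; $v_1$ in degree $r+1$; and the cycles $w_1$ and $[w_0|w_0]$ in degree $r+2$. In degree $r+3$ they are $v_2$, $[w_0|v_1]$, $[v_1|w_0]$ and, if $r\ge3$, also $[w_0\|w_0]$. By \eqref{bar}, up to a sign in each formula,
\begin{gather*}
\partial v_1=dw_0,\qquad\partial v_2=dw_1,\qquad\partial[w_0\|w_0]=[w_0]\circ[w_0]=2[w_0|w_0],\\
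\partial[w_0|v_1]=w_1-d[w_0|w_0],\qquad\partial[v_1|w_0]=w_1+d[w_0|w_0].
\end{gather*}
This gives the exact sequence, and shows that the coboundaries in degree $r+2$ vanish. A cochain with values $a$ on $w_1$ and $b$ on $[w_0|w_0]$ is a cocycle exactly when $da=0$, $a=db=-db$ and, if $r\ge3$, $2b=0$.
\end{proof}

\begin{remark}\label{corr}
Theorem 7.6 of \cite{CC} asserts that $H^5(C,3;\A)\cong H^4(C,2;\A)$, on the basis of the formula $\partial[w_0\|w_0]=0$. But $[w_0]$ has even degree, so its two shuffles with itself add up. For $C=\Z/2$ and constant coefficients $\Z/4$, Corollary \ref{coh} gives $H^4(C,2;\Z/4)=\Z/4$ and $H^5(C,3;\Z/4)=\Z/2$, the classical values for $K(\Z/2,2)$ and $K(\Z/2,3)$. That assertion, and the cases $r\ge3$ of \cite[Corollaries 7.8, 7.9]{CC}, should be amended accordingly. The two principal theorems are not affected.
\end{remark}

\subsection{The infinite cyclic monoid}
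For $C=\mathbb N$ we have $K=\Z[t]$ and $A=K[X]$, and $\R$ is the exterior algebra on $w_0$. There is no division, so \eqref{leib} holds without its last term. The proof of Lemma \ref{key}$(a)$ then gives $\partial h+h\partial=gf_0-1$, where $gv_0=[\ ]$ and $gw_0=[Y]$. We also have $f_0g=1$, $hg=0$, $f_0h=0$, $hh=0$ and $[Y]\circ[Y]=0$. As before, $f_0$ and $g$ are therefore morphisms of DGA-algebras, and they form a contraction with homotopy $h$. This is \cite[Theorem 7.10]{CC}.

\end{document}
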